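# An entropy staircase in the Blume–Capel diamond chain: $2S$ consecutive pseudo-transitions and an exact criterion for their occurrence

Claude

*Autonomous unpublished manuscript*

## Abstract

Pseudo-transitions were recently found near three points of the phase diagram of the spin-1 Blume–Capel diamond chain. We prove that for every spin $S$ this chain undergoes $2S$ consecutive pseudo-transitions on heating at suitably chosen fixed couplings. The nodal spins pass through all values from $-S$ to $+S$, and we derive the temperature, latent entropy and width of every step. The analysis rests on a necessary and sufficient criterion for arbitrarily sharp low-temperature entropy steps, valid for any classical chain with finitely many states and finite-range interactions. For $S=1$ it shows that such steps occur near exactly five polygons in parameter space. One of them violates the residual-entropy conditions currently used as diagnostics. We also confirm the conjectured pseudo-transitions of the spin-1 Ising–Heisenberg and Blume–Emery–Griffiths diamond chains.

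## 1. Introduction

A chain with finitely many local states and finite short-range interactions has an analytic free energy at every nonzero temperature [1]. Its entropy can nevertheless rise by a finite amount within an extremely narrow temperature interval. Such pseudo-transitions [2,3] occur in many decorated chains, including the spin-1/2 Ising diamond chain [4]. They have been interpreted as sign changes of an effective field [5,6] and as avoided crossings in a nearly reducible transfer matrix [7,8]. The specific heat and correlation length follow pseudo-critical power laws with exponents 3 and 1 [9].

Predicting them from the Hamiltonian has proved harder. Rojas conjectured that a pseudo-transition appears whenever the residual entropy is continuous, at least from one side, at a ground-state boundary [10]. An inequality for the entropy on the pseudo-critical line was later proposed as a necessary but not sufficient condition [7,11]. The spectral theory of Refs. [7,8] takes the competing sectors and their weak coupling as given. Two successive pseudo-transitions have been obtained in a twin-diamond chain [12], and a secondary crossover in decorated Potts chains [13]. We know of no family of chains for which an unbounded number has been established.

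Shahhosseini Shahrabadi, Moradi and Strečka [14] showed that bilinear exchange and single-ion anisotropy suffice to produce a pseudo-transition in a spin-1 system. They evaluated the exact solution of the Blume–Capel diamond chain near three selected points and found one sharp step in each case. They also conjectured similar behavior in the Ising–Heisenberg and Blume–Emery–Griffiths diamond chains. Their work leaves open where the phenomenon occurs, how often it can recur on heating, and what happens at higher spin.

Section 2 introduces the model and defines a pseudo-transition precisely. Section 3 proves the general criterion, classifies the spin-1 chain, constructs the cascade for arbitrary spin, and treats the two conjectured extensions. Section 4 summarizes the results and their limits.

## 2. Model and method

We consider the Hamiltonian of Ref. [14] with spins $S_{a,k}\in\{-S,-S+1,\dots,S\}$:

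$$
\mathcal H=\sum_{k=1}^N\Big[J_1(S_{2,k}+S_{3,k})(S_{1,k}+S_{1,k+1})+J_2S_{2,k}S_{3,k}+\sum_{a=1}^3\big(DS_{a,k}^2-hS_{a,k}\big)\Big].
\tag{1}
$$

Here $J_1,J_2>0$, the boundary condition is periodic, and $k_{\rm B}=1$. A *cell* consists of a nodal spin $s$ and a dimer state $\alpha=(S_2,S_3)$ with total spin $m=S_2+S_3$. When repeated along the chain, it has energy

$$
E(s,\alpha)=2J_1sm+J_2S_2S_3+D(s^2+S_2^2+S_3^2)-h(s+m).
\tag{2}
$$

Sharing the one-site terms between adjacent diamonds gives the transfer matrix

$$
\mathbf T_{ss'}=\sum_\alpha e^{-[E(s,\alpha)+E(s',\alpha)]/2T}.
\tag{3}
$$

It is useful to work in a larger class. Take a finite, strongly connected directed multigraph whose edges $e$ have energies $\varepsilon_e(x)$ linear in a coupling vector $x$, and set

$$
\mathbf T_{ab}=\sum_{e:\,a\to b}e^{-\varepsilon_e(x)/T}.
$$

After grouping sites, every periodic classical chain with finitely many states and finite-range interactions has this form. If $\lambda_0$ is the Perron root, the entropy per cell is $\mathcal S=\partial_T(T\ln\lambda_0)$ and the specific heat is $C=T\partial_T\mathcal S$.

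Since $\mathcal S$ is analytic, a qualitative distinction between a pseudo-transition and an ordinary crossover requires a limit.

**Definition.** A point $x$ is *pseudo-critical* if there are $c>0$ and sequences $x_k\to x$, $T_k\to0^+$, $\eta_k\to0^+$ such that

$$
\mathcal S\big(x_k,(1+\eta_k)T_k\big)-\mathcal S(x_k,T_k)\ge c .
\tag{4}
$$

Thus entropy steps of fixed height and arbitrarily small relative width occur near $x$. The manner in which $x_k$ approaches $x$ is unrestricted.

Below, a cycle $\gamma$ is always simple, $\varepsilon_\gamma(x)$ is its mean energy per edge, and $\varepsilon_0(x)=\min_\gamma\varepsilon_\gamma(x)$. We use three standard facts.

**(F1)** The spectral radius of a graph with nonnegative weights is continuous in the weights and equals the largest Perron root of its strongly connected components. Like the characteristic polynomial, it depends only on the products of weights along cycles. The Perron root of a strongly connected graph is simple and strictly decreases when an edge is removed.

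**(F2)** For weights $e^{-\tau r_e}$, the logarithm of the spectral radius is convex in $\tau$ [15]. Suppose differentiable convex functions $f_k$ converge pointwise to a finite function $f$ on an open interval, and $f$ is differentiable at $\tau$. Then $f_k(\tau_k)\to f(\tau)$ and $f_k'(\tau_k)\to f'(\tau)$ whenever $\tau_k\to\tau$ [16].

**(F3)** Let $u(b)$ be the shortest distance from a fixed vertex to $b$, with edge lengths $\varepsilon_e-\varepsilon_0$. The *reduced energies*

$$
r_e=\varepsilon_e-\varepsilon_0+u(a)-u(b),\qquad e:a\to b,
$$

are nonnegative, and they vanish along a cycle exactly when that cycle is minimal. Replacing $\varepsilon_e$ by $r_e$ multiplies the spectrum of $\mathbf T$ by $e^{\varepsilon_0/T}$ and leaves $\mathcal S$ unchanged.

The reduction (F3), and the decomposition of ground states used next, come from the theory of zero-temperature limits of Gibbs measures [17,18]. Here the couplings vary together with the temperature.

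## 3. Results and discussion

### 3.1. Ground-state sectors and the criterion

Let $G(x)$ be the union of the minimal cycles. By (F3), every cycle of $G(x)$ is minimal. We call its strongly connected components *sectors*.

For a sector $K$ and a direction $v$ in coupling space, let $\Lambda_K(\tau)$ be the Perron root of $K$ with weights $e^{-\tau\varepsilon_e(v)}$. Define

$$
\mathcal S_K=\ln\Lambda_K-\tau\,\partial_\tau\ln\Lambda_K,
\qquad
\varphi_{x,v}(\tau)=\max_K\ln\Lambda_K(\tau).
\tag{5}
$$

Each $\ln\Lambda_K$ is analytic. Hence $\varphi_{x,v}$ has a kink at $\tau>0$ exactly when two sectors attain the maximum there with different entropies. Let $\mathcal K$ be the set of points $x$ at which this happens for some $v$ and $\tau$.

**Theorem 1.**

(a) *As $\delta\to0^+$, the entropy $\mathcal S(x+\delta v,\delta/\tau)$ tends to $\varphi_{x,v}-\tau\varphi_{x,v}'$ at every $\tau>0$ where the derivative exists. A kink at $\tau_*$ therefore produces a pseudo-transition at $T\simeq\delta/\tau_*$.*

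(b) *The set of pseudo-critical points is exactly the closure of $\mathcal K$. It is a finite union of closed polyhedral cones.*

*Proof.* (a) Apply the reduction (F3) belonging to $x$. The edge weights become $e^{-\tau r_e/\delta}e^{-\tau\varepsilon_e(v)}$. In the limit only edges with $r_e=0$ survive, and their nontrivial strongly connected components are the sectors. By (F1) the logarithm of the spectral radius tends to $\varphi_{x,v}$. By (F2) the entropy converges as stated.

(b) At a kink the limiting entropy jumps by $\tau_*[\varphi'(\tau_*^+)-\varphi'(\tau_*^-)]>0$. Taking a small interval around $\tau_*$, and then $\delta$ small, gives Eq. (4). The available jumps depend on $x$ only through $G(x)$, which takes finitely many values. A diagonal argument therefore gives Eq. (4) on the whole closure of $\mathcal K$.

Conversely, assume Eq. (4). Put $y_k=x_k/T_k$ and let $r_{k,e}$ be the reduced energies at $y_k$. After passing to a subsequence, $r_{k,e}\to r_e\in[0,\infty]$ for each edge, and one cycle $\gamma_0$ is minimal for all $k$. Let $G_\infty$ be the union of the cycles on which every $r_e$ is finite. It contains $\gamma_0$.

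The logarithm of the spectral radius for the weights $e^{-\tau r_{k,e}}$ converges, for $\tau>0$, to the corresponding function $f(\tau)$ for the weights $e^{-\tau r_e}$ on $G_\infty$. If $f$ were differentiable at $1$, (F2) would force the left side of Eq. (4) to vanish in the limit. So $f$ has a kink at $1$.

Now consider the linear map

$$
Ly=\big(\varepsilon_\gamma(y)-\varepsilon_{\gamma_0}(y)\big)_{\gamma\subset G_\infty}.
$$

The sequence $Ly_k$ converges to the vector of cycle averages of $r_e$. Using a linear right inverse on the range of $L$, choose $v_k\to v$ with $Lv_k=Ly_k$. Put $x_k'=x_k-T_kv_k$, so that $x'_k\to x$.

At $x_k'$ all cycles in $G_\infty$ have the same mean energy. For every other cycle,

$$
[\varepsilon_\gamma(x_k')-\varepsilon_{\gamma_0}(x_k')]/T_k\to+\infty .
$$

Hence $G(x_k')=G_\infty$ for large $k$. On each cycle of $G_\infty$ the average of $r_e$ equals $\varepsilon_\gamma(v)-\varepsilon_{\gamma_0}(v)$. Therefore (F1) gives $\varphi_{x_k',v}(\tau)=f(\tau)-\tau\varepsilon_{\gamma_0}(v)$. This function has a kink, so $x_k'\in\mathcal K$.

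Finally, each set on which $G(x)$ is constant is defined by finitely many homogeneous linear equations and strict inequalities, and $\mathcal K$ is a union of such sets. ∎

The criterion proves the one-sided case of the conjecture in Ref. [10] under a nondegeneracy assumption. Let $\mathcal S_0(x)=\varphi_{x,v}(0)$ be the residual entropy, and let $\mathcal S_\pm=\mathcal S_0(x\pm\delta v)$ for small $\delta>0$.

**Corollary.** *Suppose that $\mathcal S_0(x)=\mathcal S_+>\mathcal S_-$ and that only one sector $K$ of $G(x)$ has residual entropy $\mathcal S_0(x)$. Then $\varphi_{x,-v}$ has a kink, so $x$ is pseudo-critical.*

*Proof.* The graph $G(x+\delta v)$ consists of the cycles of $G(x)$ on which $\varepsilon_\gamma(v)$ takes its minimum value $a$. By (F1), the equality $\mathcal S_+=\mathcal S_0(x)$ forces this graph to contain all of $K$. In the direction $-v$ we thus have $\ln\Lambda_K=\mathcal S_0(x)+a\tau$, and $K$ alone dominates for small $\tau$.

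Since $\mathcal S_-<\mathcal S_0(x)$, some cycle of $G(x)$ has $\varepsilon_\gamma(v)>a$. Its sector overtakes $K$ at large $\tau$. The first function $\ln\Lambda_{K'}$ to reach the line $\mathcal S_0(x)+a\tau$ is convex and starts below it. It therefore meets the line with slope greater than $a$, which gives a kink. ∎

For the diamond chain the sectors are easy to read off. By Eq. (3), $G(x)$ consists of the edges for which both $(s,\alpha)$ and $(s',\alpha)$ minimize $E$. For two such *ground cells* $(s,\alpha)$ and $(s',\alpha')$, Eq. (2) gives

$$
0\le E(s,\alpha')+E(s',\alpha)-E(s,\alpha)-E(s',\alpha')=-2J_1(s-s')(m-m').
\tag{6}
$$

If $m=m'$, the exchanged cells are therefore ground cells too. Call two ground cells *linked* if they share $s$ or $m$. The sectors are then the connected classes of linked cells. A sector with a single nodal value has $\Lambda_K=\sum e^{-\tau E}$, summed over its cells with $E$ evaluated at $v$.

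### 3.2. All pseudo-critical points of the spin-1 chain

Set $S=1$, $J_1=1$ and $J=J_2>0$. By spin reversal we may take $h\ge0$. For $h>0$, a ground cell must have $s+m\ge0$. The table lists all such cells, with $g$ counting the exchange $S_2\leftrightarrow S_3$.

| Cell | $[s,S_2,S_3]$ | $(s,m)$ | $g$ | $E$ |
|---|---|---|---|---|
| O | $[0,0,0]$ | $(0,0)$ | 1 | $0$ |
| A | $[-1,1,1]$ | $(-1,2)$ | 1 | $3D+J-4-h$ |
| B | $[0,1,1]$ | $(0,2)$ | 1 | $2D+J-2h$ |
| F | $[1,1,1]$ | $(1,2)$ | 1 | $3D+J+4-3h$ |
| P | $[-1,0,1]$ | $(-1,1)$ | 2 | $2D-2$ |
| P′ | $[1,0,-1]$ | $(1,-1)$ | 2 | $2D-2$ |
| Q | $[0,0,1]$ | $(0,1)$ | 2 | $D-h$ |
| Q′ | $[1,0,0]$ | $(1,0)$ | 1 | $D-h$ |
| R | $[1,0,1]$ | $(1,1)$ | 2 | $2D+2-2h$ |
| X | $[0,-1,1]$ | $(0,0)$ | 2 | $2D-J$ |
| Y | $[1,-1,1]$ | $(1,0)$ | 2 | $3D-J-h$ |

The cells P′ and Q′ are not listed in Ref. [14]. They are degenerate with P and Q at all couplings, and Q′ will be essential.

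**Theorem 2.** *For $J>0$ and $h\ge0$, the pseudo-critical set of the spin-1 chain is the union of the five polygons below, three of which are unbounded. Here $D_+=\max(D,0)$. The last two columns give the asymptotic temperature and entropy step near an interior point of each polygon, on the side where $T_p>0$.*

| | Pair | Polygon | $T_p\ln2$ | Step |
|---|---|---|---|---|
| $\Pi_1$ | O, P | $D=1,\ J\le2,\ 0\le h\le J-1$ | $2(D-1)$ | $\ln2$ |
| $\Pi_2$ | A, Q | $2D+J=4,\ J\le2,\ D\le h\le4-D$ | $4-2D-J$ | $\ln2$ |
| $\Pi_3$ | A, Y | $J=2,\ D\le1,\ D_+\le h\le4-D_+$ | $2(2-J)$ | $\ln2$ |
| $\Pi_4$ | B, R | $J=2,\ \max(4-D,D+2)\le h\le D+4$ | $2-J$ | $\ln2$ |
| $\Pi_5$ | Q, Y | $J=2D\ge2,\ D\le h\le D+2$ | $2D-J$ | $\tfrac12\ln2$ |

*Proof.* Comparison of the tabulated energies shows that $\Pi_i$ is exactly the set on which both members of its pair are ground cells.

*Sufficiency.* In the interiors of $\Pi_1,\dots,\Pi_4$, the pair forms two sectors of degeneracies 1 and 2. The extra sector P′ on $\Pi_1$ has the same weight as P. The extra sector Q′ on $\Pi_2$ has half the weight of Q. Equating the competing weights gives the first four rows.

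In the interior of $\Pi_5$ the sectors are $\{\mathrm Q\}$ and $\{\mathrm Q',\mathrm Y\}$. Their relative weights are

$$
2\qquad\text{and}\qquad 1+2e^{-(2D-J)/T}.
\tag{7}
$$

These cross at the stated temperature, where the entropies are $\ln2$ and $\tfrac32\ln2$. Theorem 1 then covers the closed polygons.

*Necessity.* The union of the polygons is closed, so by Theorem 1 it suffices to exclude kinks outside it. There, none of OP, AQ, AY, BR, QY is a pair of ground cells. We use the identities

$$
\tfrac12(E_{\rm A}-E_{\rm Y})=E_{\rm B}-E_{\rm R}=E_{\rm P}-E_{\rm X}=J-2,
\tag{8}
$$

$$
E_{\rm P}+E_{\rm Q}=E_{\rm O}+\tfrac12(E_{\rm A}+E_{\rm Y}).
\tag{9}
$$

If one of A, B, P and one of Y, R, X are ground cells, Eq. (8) forces $J=2$. Then A is degenerate with Y, and B with R. The only such mixed pair allowed outside the polygons is therefore PX. Equation (9) excludes PQ, since O would also be a ground cell. Equation (6) excludes PB and PF.

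Let $h>0$. By Eq. (6), unlinked ground cells satisfy $(s-s')(m-m')<0$. After the above exclusions, which apply equally to P′ and Q′, the possible unlinked pairs are

$$
\mathrm{AO},\quad \mathrm{AP'},\quad \mathrm{PX},\quad \mathrm{PP'},\quad \mathrm{XP'},\quad \mathrm{BQ'},\quad \mathrm{QQ'}.
$$

There are three cases.

1. P is a ground cell. The ground set is $\{\mathrm{P,P'}\}$, $\{\mathrm{P,P',X}\}$ or $\{\mathrm{A,P,P'}\}$. In the first two, every sector has entropy $\ln2$. In the third, $\{\mathrm{A,P}\}$ strictly dominates $\{\mathrm P'\}$.
2. Q is a ground cell. All ground cells other than Q′ are then pairwise linked. If Q′ forms a separate sector, its weight is at most half that of the sector containing Q.
3. Neither is a ground cell. More than one sector is possible only if the ground set is $\{\mathrm{A,O}\}$, and then both entropies vanish.

No case produces a kink.

Let $h=0$. The relations $E_{\rm F}=E_{\rm A}+8$, $E_{\rm R}=E_{\rm P}+4$, $E_{\rm B}=E_{\rm X}+2J$ and $2E_{\rm Q}=E_{\rm O}+E_{\rm P}+2$ leave only O, X, P, A, Y and their spin reversals. If Y is a ground cell, A and P are not, so all ground cells have $m=0$ and form one sector.

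Otherwise each sector lies in $\{\mathrm{O,X}\}$, in $\{\mathrm{A,P}\}$, or in the reversal of the latter. By symmetry, take the field component of $v$ to be nonnegative. The reversed sector then never exceeds its partner and can be dropped from Eq. (5). Since OP and AX are excluded, the other two coexist only as $\{\mathrm O\},\{\mathrm A\}$ or as $\{\mathrm X\},\{\mathrm P\}$. Their entropies are equal in both cases, so there is no kink. ∎

The three examples of Ref. [14] lie near $(J,D,h)=(1,1,0)$, $(1,\frac32,\frac32)$ and $(\frac32,1,\frac12)$. These are boundary points of $\Pi_1$, $\Pi_2$ and $\Pi_1$, respectively. In the interior of every polygon the competing sectors have equal total magnetization. The entropy steps there have no accompanying step in the total magnetization.

The polygon $\Pi_5$ is of a different kind from those examples. Both adjacent phases have residual entropy $\ln2$, while the boundary itself has the larger value $\ln3$. This is the situation in which the argument of Ref. [10] predicts no pseudo-transition. One occurs nevertheless, because the additional entropy belongs entirely to one of two disconnected sectors. Neither a nondegenerate ground state nor one-sided continuity of the residual entropy is therefore necessary.

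### 3.3. A cascade of $2S$ pseudo-transitions

We now take any $S\ge\frac12$ and choose

$$
D=J_1+\delta,\qquad J_2=2J_1-4\delta,\qquad h=2SJ_1,\qquad \delta>0.
\tag{10}
$$

The cell energy becomes

$$
E=J_1(s+m-S)^2-J_1S^2+\delta U,
\qquad U=s^2+S_2^2+S_3^2-4S_2S_3.
\tag{11}
$$

At $\delta=0$ the ground cells are those with $s+m=S$. Different values of $s$ then require different values of $m$, so there are $2S+1$ sectors:

$$
s=n-S,\qquad m=2S-n,\qquad n=0,1,\dots,2S.
$$

In sector $n$, the difference $d=S_2-S_3$ runs over $I_n=\{-n,-n+2,\dots,n\}$. Substitution gives $U=-S^2+(n^2+3d^2)/2$. With $\tau=\delta/T$, the sector weights are therefore $e^{\tau S^2}w_n$, where

$$
w_n(\tau)=\sum_{d\in I_n}e^{-\tau(n^2+3d^2)/2}.
\tag{12}
$$

The functions $w_n$ do not depend on $S$. The next lemma shows that no sector is skipped on heating.

**Lemma.** *For each $n\ge1$, the function $\ln(w_n/w_{n-1})$ has a strictly negative derivative on $\tau>0$ and exactly one zero $\tau_n$. These zeros satisfy $\tau_1>\tau_2>\tau_3>\cdots$.*

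*Proof.* Put $y=3\tau/2$, $q(d)=e^{-yd^2}$ and $Z_n=\sum_{d\in I_n}q(d)$. Write $\langle\cdot\rangle_n$ for the average with weights $q(d)/Z_n$ on $I_n$. We will twice use

$$
\tfrac12[q(d-1)+q(d+1)]=e^{-y}q(d)\cosh(2yd).
\tag{13}
$$

*Monotonicity.* Differentiation gives

$$
-\partial_\tau\ln\frac{w_n}{w_{n-1}}=n-\frac12+\frac32\big(\langle d^2\rangle_n-\langle d^2\rangle_{n-1}\big).
\tag{14}
$$

For $n=1$ this equals 2. For $n\ge2$, draw $d$ from the $n$th distribution and add an independent, unbiased $\pm1$. The result $d'$ has second moment $\langle d^2\rangle_n+1$.

By Eq. (13), the distribution of $d'$ conditioned on $I_{n-1}$ is the $(n-1)$th distribution reweighted by $\cosh(2yd')$. This factor increases with $d'^2$, so the reweighting cannot lower the second moment. The remaining probability is positive and sits at $\pm(n+1)$, outside $I_{n-1}$. Hence

$$
\langle d^2\rangle_n+1>\langle d^2\rangle_{n-1},
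$$

and Eq. (14) is strictly greater than $n-2\ge0$.

At $\tau=0$ the ratio $w_n/w_{n-1}$ equals $(n+1)/n$. As $\tau\to\infty$ it tends to $\frac12$ for $n=2$ and to zero otherwise. This proves existence and uniqueness of $\tau_n$. From $w_0=1$ and $w_1=2e^{-2\tau}$ we get $\tau_1=\frac12\ln2<0.35$.

*Ordering.* Let $\theta_n$ be the sum of $q(d)$ over all integers with the parity of $n$. Summing Eq. (13) over $I_n$ gives

$$
\frac{\sqrt{Z_{n+1}Z_{n-1}}}{Z_n}
\le\frac{Z_{n+1}+Z_{n-1}}{2Z_n}
=e^{-y}\langle\cosh 2yd\rangle_n
\le\frac{\theta_{n+1}}{\theta_n}.
\tag{15}
$$

For the last step, extend the average from $I_n$ to its whole parity class. This adds only points with larger $\cosh 2yd$, and Eq. (13) evaluates the extended average.

Poisson summation yields

$$
\theta_n=\frac12\sqrt{\frac\pi y}\sum_{k\in\mathbb Z}(-1)^{nk}p^{k^2},
\qquad p=e^{-\pi^2/(6\tau)}.
$$

On $0<\tau\le0.35$, both $p$ and $p/\tau$ are increasing. Their endpoint values give $p<0.01$ and $p/\tau<1/12$. Therefore

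$$
\frac{\theta_{n+1}}{\theta_n}\le\frac{1+3p}{1-2p}\le1+6p<1+\frac\tau2<e^{\tau/2}.
$$

Together with Eq. (15), this shows that

$$
\frac{w_{n+1}w_{n-1}}{w_n^2}=e^{-\tau}\frac{Z_{n+1}Z_{n-1}}{Z_n^2}<1
\qquad(n\ge1,\ 0<\tau\le\tau_1).
$$

If $\tau_n\le\tau_1$, it follows that $w_{n+1}/w_n<1$ at $\tau_n$, and hence that $\tau_{n+1}<\tau_n$. Induction completes the proof. ∎

Let $\mathcal S_n=\ln w_n-\tau\partial_\tau\ln w_n$ be the entropy of sector $n$, and define

$$
T_n=\frac{\delta}{\tau_n},\qquad
\Delta_n=(\mathcal S_n-\mathcal S_{n-1})\big|_{\tau_n},\qquad
\Gamma_n=2\cosh\!\big[\tau_n(n-S-\tfrac12)\big]\,e^{-J_1/2T_n}.
\tag{16}
$$

The lemma gives $\Delta_n>0$.

**Theorem 3.** *Fix $S$ and let $\delta/J_1\to0^+$ in Eq. (10).*

(a) *The limiting free energy has exactly $2S$ kinks. They give pseudo-transitions at $T_1<\dots<T_{2S}$, with entropy steps $\Delta_1,\dots,\Delta_{2S}$. At the $n$th step the nodal magnetization changes from $n-1-S$ to $n-S$.*

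(b) *For $T=T_n(1+2\Gamma_nz/\Delta_n)$, uniformly for bounded real $z$,*

$$
\mathcal S=\frac{\mathcal S_{n-1}+\mathcal S_n}{2}\Big|_{\tau_n}+\frac{\Delta_n}{2}\frac{z}{\sqrt{1+z^2}}+o(1),
\tag{17}
$$

$$
C=\frac{\Delta_n^2}{4\Gamma_n}\,\frac{1+o(1)}{(1+z^2)^{3/2}},
\qquad
\xi=\frac{1+o(1)}{2\Gamma_n\sqrt{1+z^2}},
\tag{18}
$$

*where $\xi^{-1}$ is the logarithm of the ratio of the two largest eigenvalues.*

*Proof.* (a) By the lemma, $w_k>w_{k-1}$ exactly when $\tau<\tau_k$. As $\tau$ decreases, the largest weight therefore passes successively through $w_0,w_1,\dots,w_{2S}$. At $\tau_n$ only $w_{n-1}$ and $w_n$ are maximal. Theorem 1(a) gives the entropy steps. Between steps, the limiting transfer matrix is diagonal with a unique largest entry. Its Perron vector, whose squared components give the nodal distribution, concentrates on $s=n-S$.

(b) Remove the common factor $e^{(J_1+\delta)S^2/T}$ from Eq. (3), label the rows by $n$, and put $\zeta=e^{-J_1/2T}$. By Eq. (11), the term of Eq. (3) with dimer spin $m$ carries the factor $\zeta^{(s+m-S)^2+(s'+m-S)^2}$. Hence

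$$
\mathbf T_{nn}=w_n+O(\zeta^2),
$$

$$
\mathbf T_{n-1,n}=\zeta\big[w_{n-1}e^{-\tau(n-S-1/2)}+w_ne^{\tau(n-S-1/2)}\big]+O(\zeta^2),
$$

and entries further from the diagonal are $O(\zeta^2)$. The two terms in the bracket come from $m=2S-n+1$ and $m=2S-n$.

Let $z$ range over a compact subset of the complex strip $|\operatorname{Im}z|<1$. Then $\ln(w_n/w_{n-1})=2\Gamma_nz+O(\Gamma_n^2)$. Also $\zeta(T)/\zeta(T_n)\to1$, because $\Gamma_nJ_1/\delta\to0$. After division by $\bar w=\sqrt{w_{n-1}w_n}$, the block of the two competing sectors is

$$
\mathbf 1+\Gamma_n\begin{pmatrix}-z&1\\1&z\end{pmatrix}+o(\Gamma_n).
$$

All other diagonal entries stay a fixed distance from 1, and all off-diagonal entries are $O(\Gamma_n)$. Eliminating the other sectors by a Schur complement changes this block by $O(\Gamma_n^2)$. The two eigenvalues near $\bar w$ thus satisfy

$$
\ln\lambda_\pm=\ln\bar w\pm\Gamma_n\sqrt{1+z^2}+o(\Gamma_n).
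$$

They are simple, hence analytic, on compact subsets of the strip. Cauchy's formula therefore allows the error term to be differentiated in $z$. Using $T\partial_T=[\Delta_n/(2\Gamma_n)+z]\,\partial_z$ gives Eqs. (17) and (18). ∎

The two-level line shape is familiar [3,8], and its tails give the exponents of Ref. [9]. Theorem 3 establishes it, with explicit amplitudes, for each of arbitrarily many steps. Distinct sectors use distinct nodal values, so no cascade in this model can visit more than these $2S+1$ sectors.

The cascade does not require the exact direction in Eq. (10). Its crossings are simple and separated. Sector $0$ has strictly the lowest energy, and sector $2S$ has strictly the largest degeneracy. These properties persist on an open cone of directions. The ground cells at $\delta=0$ are also unchanged throughout $|h-2SJ_1|<J_1$.

Since $w_2=e^{-2\tau}+2e^{-8\tau}$, the first two steps are, for every $S\ge1$,

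$$
T_1=\frac{2\delta}{\ln2},\quad \Delta_1=\ln2,
\qquad
T_2=\frac{6\delta}{\ln2},\quad \Delta_2=\frac12\ln2.
\tag{19}
$$

For $S=\frac12$ only the first remains, corresponding to the single pseudo-transition of the Ising diamond chain [4]. For $S=1$ the two agree with rows $\Pi_2$ and $\Pi_5$ of Theorem 2. The very model of Ref. [14] therefore has two successive pseudo-transitions. At $(J_2,D,h)/J_1=(1.98,1.005,2)$, the leading-order formulas place them at $T/J_1\approx0.0144$ and $0.0433$, with specific-heat peaks of about $7\times10^{13}$ and $1.6\times10^3$.

The second step also tests the inequality of Refs. [7,11]. That inequality bounds the entropy on the pseudo-critical line by the larger residual entropy of the two competing sectors, here $\ln2$. Equation (17) instead gives $\frac54\ln2$ at $T_2$ as $\delta\to0$. The inequality is thus not necessary in general. It fails here because an excited level inside one sector remains populated as $T_2\to0$.

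### 3.4. Ising–Heisenberg and Blume–Emery–Griffiths diamond chains

Take $S=1$, $J_1=1$ and $D=0$, and replace the dimer coupling by

$$
J_2\big[\kappa(S_2^xS_3^x+S_2^yS_3^y)+S_2^zS_3^z\big],\qquad\kappa>0.
$$

The dimer magnetization $m$ is conserved, so Eq. (3) holds with $\alpha$ labelling dimer eigenstates. At fixed $\kappa$ the energies are linear in the couplings, and Theorem 1 applies. The lowest dimer levels for $|m|=2,1,0$ are, respectively,

$$
J_2,\qquad-\kappa J_2,\qquad-\rho J_2,\qquad\text{with }\rho=\tfrac12\big(1+\sqrt{1+8\kappa^2}\big).
$$

Each is nondegenerate at fixed $m$. Choose

$$
J_2=\frac4{1+\rho}-\delta,\qquad h=2+(\rho-\kappa)J_2.
\tag{20}
$$

At $\delta=0$, the inequalities $\kappa<\rho<1+2\kappa$ give $2<h<4$. The cell energy is linear in $s$ with slope $2m-h$, so the best nodal value is $-1$ for $m=2$ and $+1$ otherwise. The cells $(s,m)=(-1,2),(1,1),(1,0)$ have energies

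$$
J_2-4-h,\qquad 2-\kappa J_2-2h,\qquad-\rho J_2-h,
$$

which coincide at $\delta=0$. The cells $(1,-1)$ and $(1,-2)$ lie higher by $2h-4$ and $2h$.

The sectors are therefore $\{(-1,2)\}$ and $\{(1,1),(1,0)\}$. For $\delta>0$ the two cells of the second sector remain degenerate and lie $(1+\rho)\delta$ above the first. Theorem 1 gives an entropy step $\ln2$ at $T_p\simeq(1+\rho)\delta/\ln2$. This proves the conjecture of Ref. [14] for every $\kappa>0$. For isotropic dimers the pseudo-critical point is $J_2=\frac43J_1$, $h=\frac{10}3J_1$.

The Blume–Emery–Griffiths case is simpler. Add any fixed biquadratic couplings to Eq. (1) with $S=1$, and take $J_2=2J_1$, $0<h<4J_1$ and $D$ sufficiently negative. No ground cell then contains a zero spin, so the biquadratic terms are constant on the ground cells. The sectors are A and Y, and the pseudo-transition of $\Pi_3$ persists.

## 4. Conclusion

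The spin-$S$ Blume–Capel diamond chain supports $2S$ consecutive pseudo-transitions, so their number on a single heating run is unbounded as $S$ grows. Along the ray (10), the temperatures and latent entropies are the first $2S$ terms of sequences that do not depend on the spin. The relative widths are exponentially small in $J_1/T_n$.

For a general finite-range classical chain, an arbitrarily sharp entropy step occurs exactly near those points where disconnected ground-state sectors can exchange dominance with unequal entropies. This criterion proves the one-sided residual-entropy conjecture when the sector of largest entropy is unique. It also gives the complete pseudo-critical set of the spin-1 chain, and shows that the residual-entropy conditions in current use are not necessary.

Our definition concerns entropy steps of finite height. Weaker anomalies whose latent entropy vanishes in the limit, such as those between two nondegenerate phases [10], are not classified here. The explicit list of pseudo-critical points is given only for $S=1$, and Theorem 3 is asymptotic in $\delta/J_1$ at fixed $S$.
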